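\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\title{A direct proof of Fu's theorem on contact resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rque}{Remark}[section]

\def\cit{{\mathbb C}}
\def\pit{{\mathbb P}}
\def\0{{\mathcal O}}
\def\sO{{\mathscr O}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\n{{\mathfrak n}}
\def\fb{{\mathfrak b}}
\def\fu{{\mathfrak u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of B. Fu, if a projectivised nilpotent orbit closure
$\pit(\overline{\0})$ has singular normalization, then each of its
contact resolutions is a projectivised moment map
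$\pit(T^*(G/P)) \to \pit(\overline{\0})$. In this note we prove the
theorem without using the structure theory of projective contact
manifolds or the classification of symplectic resolutions. A scaling
argument shows that the fibers of a Mori contraction are isotropic,
and a dimension count then gives the result.
\end{abstract}

\section{Introduction}

Let $\g$ be a semi-simple complex Lie algebra, with adjoint group $G$
and Killing form $\kappa$. We begin with three standard facts about a
non-zero nilpotent orbit $\0 \subset \g$ (see \cite{CM}, \cite{Be}):

(i) $\0$ is a cone, and its boundary in $\overline{\0}$ has
codimension at least 2;

(ii) the rule $[x,v] \mapsto \kappa(v,x)$ on $T_v\0 = [\g,v]$ defines
a $G$-invariant 1-form $\alpha_\0$, which has weight 1 under dilations
and vanishes on the Euler vector field;

(iii) $d\alpha_\0$ is symplectic: up to sign, it is the
Kirillov-Kostant-Souriau form.

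By a {\em resolution} of $\pit(\overline{\0}) \subset \pit(\g)$ we mean
a birational morphism $\pi: Z \to \pit(\overline{\0})$ with $Z$ smooth
and projective. As in \cite{Fu2}, it is {\em contact} when
$L := \pi^*\sO(1)$ is the contact line bundle of some contact structure
on $Z$. Writing $\dim Z = 2n+1$, we then have
\begin{equation}\label{can}
K_Z \simeq L^{-(n+1)}.
\end{equation}
The main theorem of \cite{Fu2} (Theorem 4.5 there) says that if the
normalization $\pit(\widetilde{\0})$ of $\pit(\overline{\0})$ is
singular, then such a $Z$ is $\pit(T^*(G/P))$ for a parabolic subgroup
$P$ of $G$, and $\pi$ is induced by the moment map. Our purpose is to
give a simpler proof of this statement (Theorem \ref{main}).

The proof in \cite{Fu2} combines two classification results. The
theorem of Kebekus, Peternell, Sommese and Wi\'sniewski \cite{KPSW}
gives $Z \simeq \pit(T^*Y)$, and the classification of symplectic
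resolutions of $\overline{\0}$ in \cite{Fu1} identifies $Y$. The
shortest argument we know of is due to Brion and Fu (Proposition 3
\cite{BF}, inspired by \cite{Na}), and it applies to more general
projective varieties. It replaces \cite{Fu1} by the Borel-Remmert
theorem, but still starts from \cite{KPSW}, where most of the work is
done. There one takes a Mori contraction, shows that it is not
birational by studying the tangent bundle along minimal rational
curves, identifies the general fiber by Wahl's theorem, proves
equidimensionality with the Chow variety, obtains a projective bundle
from a theorem of Fujita, and finally identifies this bundle.

We keep only the starting point of \cite{KPSW}, namely the existence of
a Mori contraction and the usual lower bound for the dimension of its
fibers. These hold on any projective manifold whose canonical bundle is
not nef (Theorem \ref{mori}). All the later steps, as well as the
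appeal to \cite{Fu1} or to Borel-Remmert, are replaced by the following
argument. Let $V$ be a component of a non-trivial fiber, so that
$\dim V \geq n$. A Hamiltonian flow carries the vertex of the affine
cone over $V$ to a point where the symplectic form is regular, and this
forces $V$ to be isotropic (Proposition \ref{iso}). Hence
$\pi(V) \subset \pit(\p^\perp)$, where $\p$ is the Lie algebra of the
stabilizer $P$ of the fiber. So $\dim G/P \geq n+1$, and as
$\dim Z = n + (n+1)$, both inequalities are equalities. The theorem
follows from this in a few lines.

The two propositions of Section 2 are known, and we include their short
proofs. The earlier ideas behind Proposition \ref{iso} are indicated in
Remark \ref{credit}.

\section{The symplectic cone}

Throughout, $\pi: Z \to \pit(\overline{\0})$ is a contact resolution.
Put
$$\hat{Z} = \{(z,v) \in Z \times (\overline{\0} \setminus \{0\}) \mid
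\pi(z) = [v]\},$$
with projections $\rho: \hat{Z} \to Z$ and
$\mu: \hat{Z} \to \overline{\0}$. The map $\mu$ is birational, and
$\rho$ is a principal $\cit^*$-bundle on which functions of weight $k$
correspond to sections of $L^k$. We denote by $E$ the vector field
generating the $\cit^*$-action.

\begin{Prop}\label{form}
The form $\mu^*\alpha_\0$ extends to a regular 1-form $\alpha$ on
$\hat{Z}$, and $\omega := d\alpha$ is symplectic.
\end{Prop}
\begin{proof}
We follow Panyushev's method (\cite{Pa}, see also \cite{Be}). An
$\mathfrak{sl}_2$-triple through $e \in \0$ gives a grading
$\g = \oplus_i \g_i$ with $e \in \g_2$. Let $Q$ be the parabolic
subgroup with Lie algebra $\q = \g_{\geq 0}$, and put
$\fu = \g_{\geq 2}$. Recall that $[\q,v] = \fu$ for general
$v \in \fu$, and that the Jacobson-Morozov map
$G \times^Q \fu \to \overline{\0}$, $(g,v) \mapsto \Ad_g v$, is proper
and birational.

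At a general point $(g,v)$ of $G \times \fu$, a tangent vector can be
written $(gx,[x',v])$ with $x \in \g$, $x' \in \q$. Its image in $T\0$
is $\Ad_g [x+x',v]$, on which $\alpha_\0$ takes the value
$\kappa(v,x+x') = \kappa(v,x)$. So $\alpha_\0$ pulls back to the regular
form $\kappa(v,g^{-1}dg)$ on $G \times \fu$, and therefore to a regular
form on $G \times^Q \fu$. By properness, the birational map
$\hat{Z} \dashrightarrow G \times^Q \fu$ is defined outside a subset of
codimension at least 2. Hence $\mu^*\alpha_\0$ is regular on $\hat{Z}$.

The top form $\omega^{n+1}$ has weight $n+1$, so it corresponds to a
section of $K_Z \otimes L^{n+1}$. This bundle is trivial by \eqref{can},
and the section is non-zero by (iii). As $Z$ is projective, it vanishes
nowhere.
\end{proof}

For a local function $f$ on $\hat{Z}$, define the Hamiltonian field
$\xi_f$ by $\iota_{\xi_f}\omega = -df$. It preserves $\omega$, and
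$\xi_f(f') = -\xi_{f'}(f)$. Since $\omega$ has weight 1, the derivation
$\xi_f$ shifts weights by $k-1$ when $f$ has weight $k$.

For $x \in \g$, consider the function $\mu_x = \kappa(\mu,x)$, of weight
1, and write $\xi_x$ for its Hamiltonian field. By (ii) and Cartan's
formula, $\xi_x$ extends the vector field $v \mapsto [x,v]$ of $\0$, and
\begin{equation}\label{moment}
\alpha(\xi_x) = \mu_x, \qquad \alpha = \iota_E\omega.
\end{equation}
The action of $G$ can now be lifted, as in Section 3.1 of \cite{Fu1}.

\begin{Prop}\label{action}
The group $G$ acts on $Z$ and on $\hat{Z}$, the maps $\pi,\rho,\mu$ are
equivariant, and $x \in \g$ acts on $\hat{Z}$ by $\xi_x$. Moreover $\pi$
is an isomorphism over $\pit(\0)$.
\end{Prop}
\begin{proof}
The fields $\xi_x$ are $\cit^*$-invariant, so they descend to $Z$ and
give a homomorphism from $\g$ to the Lie algebra of the algebraic group
$\Aut^0(Z)$. As $\g$ is semi-simple, it integrates to an algebraic
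action of the simply connected cover of $G$, for which $\pi$ is
equivariant. The center acts trivially because $\pi$ is birational. So
$G$ acts on $Z$, and diagonally on $\hat{Z}$. The field induced by $x$
agrees with $\xi_x$ on a dense open set, hence everywhere. Finally, the
largest open set over which $\pi$ is an isomorphism is non-empty and
$G$-stable, so it contains $\pit(\0)$.
\end{proof}

\section{Mori contractions}

We need two general results of Mori theory. The first assertion below
comes from the cone and contraction theorems (Theorem 3.7 \cite{KM}).
The second is a weak form of the Ionescu-Wi\'sniewski inequality
(Theorem 1.1 \cite{Wi}).

\begin{Thm}\label{mori}
Let $X$ be a smooth projective variety with $K_X$ not nef.

(a) There is a surjective morphism $\phi: X \to Y$ onto a normal
projective variety (the contraction of an extremal ray) such that
$\phi_*\sO_X = \sO_Y$, some curve is contracted by $\phi$, and
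$-K_X \cdot C > 0$ for every contracted curve $C$.

(b) If $-K_X \cdot C \geq r$ for every curve $C$ contracted by $\phi$,
then each irreducible component of a positive-dimensional fiber of
$\phi$ has dimension at least $r-1$.
\end{Thm}

By \eqref{can}, $K_Z$ is negative on any curve not contracted by $\pi$,
so we may fix such a contraction $\phi: Z \to Y$. Every curve $C$
contracted by $\phi$ satisfies $L \cdot C \geq 1$. Consequently $\pi$ is
finite on each fiber of $\phi$, and we can take $r = n+1$ in (b). Choose
a positive-dimensional fiber $F = \phi^{-1}(y)$ and an irreducible
component $V$ of $F$, with its reduced structure. As $F$ is connected,
$V$ is not a point. We have
\begin{equation}\label{fiber}
\dim V \geq n, \qquad \pi|_V \text{ is finite}, \qquad
L|_V \text{ is ample}.
\end{equation}

Until the end of the proof of Theorem \ref{main}, we assume that
$\pit(\widetilde{\0})$ is singular. This hypothesis enters only through
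the next lemma.

\begin{Lem}\label{nofix}
The group $G$ acts on $Y$ so that $\phi$ is equivariant, and this action
has no fixed point.
\end{Lem}
\begin{proof}
Let $A$ be a very ample line bundle on $Y$. Replacing it by a power, we
may assume that $\phi^*A$ is $G$-linearized (Corollary 1.6 \cite{MFK}).
Then $W = H^0(Y,A) = H^0(Z,\phi^*A)$ is a $G$-module and $\phi$ is the
equivariant map $Z \to Y \subset \pit(W^*)$. This gives the action.

Suppose that $G$ fixes a point of $Y$. The sections vanishing there form
a $G$-stable hyperplane of $W$, which has a $G$-stable complement
$\cit s$. The zero set of $s$ in $Z$ is $G$-stable, so it misses the
dense orbit $\pi^{-1}(\pit(\0)) \simeq \pit(\0)$. Thus $s'/s$ is regular
on $\pit(\0)$ for every $s' \in W$. By (i) it extends to the normal
projective variety $\pit(\widetilde{\0})$, so it is constant. Hence
$\dim W = 1$, the variety $Y$ is a point and $V = Z$. But then $\pi$ is
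finite and birational, so $\pit(\widetilde{\0}) \simeq Z$ is smooth, a
contradiction.
\end{proof}

We come to the main step. Put $\hat{F} = \rho^{-1}(F)$ and
$\hat{V} = \rho^{-1}(V)$. Note that $V$ and $Y$ are not yet known to be
smooth, and that $\phi$ might still be birational.

\begin{Prop}\label{iso}
The form $\alpha$ restricts to zero on the smooth locus $\hat{V}_{reg}$
of $\hat{V}$.
\end{Prop}
\begin{proof}
{\em Step 1: a vector field on $\hat{V}$.} By Lemma \ref{nofix}, the
vector field of some $x \in \g$ is non-zero at $y$. Choose an affine
neighborhood $U$ of $y$ and $f \in \sO(U)$ with $(x \cdot f)(y) = -1$.
We regard functions on $U$ as functions of weight 0 on the neighborhood
$(\phi\rho)^{-1}(U)$ of $\hat{F}$. The Hamiltonian field
$\delta := \xi_f$ lowers weights by 1, and
\begin{equation}\label{one}
\delta(\mu_x) = -\xi_x(f) = 1 \quad \text{on } \hat{V}.
\end{equation}

We claim that $\delta$ is tangent to $\hat{V}$. Let $a \in \sO(U)$
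vanish at $y$. Then $\delta^k(a)$ vanishes on $\hat{V}$ for all
$k \geq 0$. This is clear for $k = 0$; for $k > 0$ its restriction is a
section of $L^{-k}|_V$, which is zero since $L|_V$ is ample and
$\dim V > 0$. By Taylor's formula, $a$ vanishes along each local
integral curve of $\delta$ starting on $\hat{V}$. As $a$ is arbitrary,
such a curve stays in $\hat{F}$. If its starting point lies on no other
component of $\hat{F}$, it stays in $\hat{V}$ for small time. Such
points are dense in $\hat{V}$, so $\delta$ preserves the ideal sheaf of
$\hat{V}$, as claimed.

{\em Step 2: moving the vertex.} Consider the graded ring
$$S = H^0(\hat{V},\sO_{\hat{V}}) = \bigoplus_{k \geq 0} H^0(V,L^k).$$
Since $L|_V$ is ample, $\Gamma = \Spec S$ is an affine cone whose vertex
$o$ has complement $\hat{V}$. By Step 1, $\delta$ induces a derivation
of $S$ of degree $-1$, which is necessarily locally nilpotent. It
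therefore generates an algebraic action of the additive group on
$\Gamma$. Let $\tau$ be the automorphism of $\Gamma$ given by
$\tau^* = \exp(\delta)$. By \eqref{one} we have
$\tau^*\mu_x = \mu_x + 1$, while $\mu_x(o) = 0$. Thus
$$p := \tau(o) \ \text{ belongs to } \ \Gamma \setminus \{o\} = \hat{V}
\subset \hat{Z}.$$
Let $\sigma$ be the restriction of $\omega$ to $\hat{V}_{reg}$. The
field $\delta$ preserves $\omega$, hence also $\sigma$, so
$\tau^*\sigma = \sigma$ as rational forms on $\Gamma$.

{\em Step 3: scaling.} As $S$ is non-negatively graded, the formula
$\Phi_t(c) = \tau(t \cdot c)$ defines a morphism
$\Phi: \cit \times \hat{V}_{reg} \to \Gamma$, and $\Phi_0$ is constant
with value $p$. Fix $c \in \hat{V}_{reg}$. Since $p \neq o$, near
$(0,c)$ the map $\Phi$ takes its values in $\hat{V}$, and we may view it
as a holomorphic map to the manifold $\hat{Z}$. The form $\sigma$ is
$\tau$-invariant and has weight 1, so for small $t \neq 0$
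$$(\Phi_t^*\omega)_c = t\,\sigma_c.$$
On the other hand, the differential of $\Phi_t$ at $c$ is $O(t)$,
because $\Phi_0$ is constant. As $\omega$ is a 2-form which is regular
at $p$, we get
$$(\Phi_t^*\omega)_c = O(t^2).$$
It follows that $\sigma_c = 0$. Finally, $E$ is tangent to $\hat{V}$, so
the restriction of $\alpha = \iota_E\omega$ is $\iota_E\sigma = 0$.
\end{proof}

\begin{Rque}\label{credit} \upshape
For a smooth general fiber of a fibration, the vector fields of Step 1
are those constructed in Proposition 2.11 of \cite{KPSW}. The idea of
treating such a field as a derivation of negative weight on the cone is
taken from Wahl \cite{Wa}. Step 3 is a variant, on a possibly singular
cone, of the weight computation at a $\cit^*$-fixed point in Section 3.2
of \cite{Fu1}, which follows Kaledin and Nakajima. The conclusion is
akin to the isotropy of the locus of contact lines through a general
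point, proved by deformation theory in \cite{Ke}, and in \cite{Kw} for
nilpotent orbit closures. None of these results is used here.
\end{Rque}

\section{Contact resolutions}

Let $P \subset G$ be the stabilizer of $y$, let $\p$ be its Lie algebra,
and let $\n = \p^\perp$ be the orthogonal of $\p$ for $\kappa$.

\begin{Prop}\label{count}
We have $\pi(V) = \pit(\n)$, and the orbit $G \cdot y$ is dense in $Y$.
\end{Prop}
\begin{proof}
The identity component of $P$ preserves $V$, so $\xi_x$ is tangent to
$\hat{V}$ for every $x \in \p$. By \eqref{moment} and Proposition
\ref{iso}, $\mu_x = \alpha(\xi_x)$ vanishes on $\hat{V}$ for these $x$.
This means that $\pi(V) \subset \pit(\n)$. With \eqref{fiber}, we obtain
$$\dim G \cdot y = \dim \n \geq \dim V + 1.$$
The fibers of $\phi$ over $G \cdot y$ are translates of $F$, so
$$2n+1 \geq \dim \phi^{-1}(G \cdot y) \geq \dim G \cdot y + \dim V
\geq 2\dim V + 1 \geq 2n+1.$$
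Equality must hold throughout. Thus $\phi^{-1}(G \cdot y)$ is dense in
$Z$, and the closed subvariety $\pi(V)$ of $\pit(\n)$ has the same
dimension as $\pit(\n)$. Both assertions follow.
\end{proof}

In particular $\n \subset \overline{\0}$ consists of nilpotent elements.
The next lemma is then a classical criterion (cf. Chap. VIII, \S 10 of
\cite{Bo}), whose proof we recall.

\begin{Lem}\label{par}
The subgroup $P$ is parabolic, and $\n$ is the nilradical of $\p$.
\end{Lem}
\begin{proof}
By nilpotency, $\kappa(v,v) = 0$ for all $v \in \n$, so
$\n \subset \n^\perp = \p$. The invariance of $\kappa$ gives
$[\p,\n] \subset \n$. Hence $\n$ is a subalgebra, nilpotent by Engel's
theorem, and it lies in a Borel subalgebra $\fb$. The nilpotent elements
of $\fb$ form the subspace $\fb^\perp$. So $\n \subset \fb^\perp$, that
is $\fb \subset \p$. Thus $P$ is parabolic, and the orthogonal of a
parabolic subalgebra is its nilradical.
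\end{proof}

The Killing form identifies $T^*(G/P)$ with $G \times^P \n$, so the
variety of lines in the cotangent spaces of $G/P$ is
\begin{equation}\label{inc}
\pit(T^*(G/P)) = \{(gP,[v]) \in G/P \times \pit(\g) \mid
v \in \Ad_g \n\}.
\end{equation}
Its natural map to $\pit(\g)$, the projectivised moment map, is the
second projection. We can now prove Fu's theorem.

\begin{Thm}\label{main}
Let $\g$ be a semi-simple complex Lie algebra with adjoint group $G$,
and let $\0 \subset \g$ be a nilpotent orbit for which
$\pit(\widetilde{\0})$ is singular. For every contact resolution
$\pi: Z \to \pit(\overline{\0})$, there are a parabolic subgroup
$P \subset G$ and an isomorphism $Z \simeq \pit(T^*(G/P))$ which
identifies $\pi$ with the projectivised moment map.
\end{Thm}
\begin{proof}
The orbit $G \cdot y$ is dense in $Y$ by Proposition \ref{count} and
projective by Lemma \ref{par}, so $Y = G/P$. The fibers of $\phi$ are
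then the translates of $F$, and by generic smoothness they are all
smooth. Being connected, $F$ is equal to $V$. So
$\pi(gF) = \pit(\Ad_g \n)$ for all $g \in G$, and by \eqref{inc} we have
a surjective morphism
$$\psi = (\phi,\pi): Z \to \pit(T^*(G/P)),$$
whose composition with the second projection is $\pi$. It is finite,
since $\pi$ is finite on the fibers of $\phi$. It is birational, since
the birational morphism $\pi$ factors through it. Its target is smooth,
so $\psi$ is an isomorphism.
\end{proof}

This gives back the existence criterion underlying the classification in
\cite{Fu2}.

\begin{Cor}
Let $\0$ be any non-zero nilpotent orbit in $\g$. Then
$\pit(\overline{\0})$ has a contact resolution exactly when
$\pit(\widetilde{\0})$ is smooth or the moment map of some $T^*(G/P)$,
with $P$ parabolic, is birational onto $\overline{\0}$.
\end{Cor}
\begin{proof}
Necessity follows from Theorem \ref{main}. If $\pit(\widetilde{\0})$ is
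smooth, then by (i) the contact form which $\alpha_\0$ defines on
$\pit(\0)$ extends to it and stays non-degenerate, so the normalization
is a contact resolution. In the second case, $\sO_{\pit(\g)}(1)$ pulls
back to the contact line bundle of the canonical contact structure on
$\pit(T^*(G/P))$.
\end{proof}

\end{document}
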